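\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Synchronization of the Lorenz System by Strong Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that unbiased Gaussian white noise synchronizes the Lorenz system, for all parameter values including the chaotic ones, when it is added with sufficient intensity to the $x$ equation. Any two trajectories then converge almost surely and exponentially fast. For large Rayleigh number $r$, the critical intensity is of order exactly $r$. We also prove that noise added only to the $y$ equation, the usual choice in simulations, fails to synchronize at all large intensities: the largest Lyapunov exponent tends to $+\infty$.
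\end{abstract}

\section{Introduction}

Whether two uncoupled copies of a chaotic system can be brought onto one trajectory by a common noise has been debated for more than thirty years. The standard test case in continuous time is the Lorenz system,
\begin{equation}\label{lor}
\begin{aligned}
\dot x&=p(y-x)+\e_1\xi_1,\\
\dot y&=-xz+rx-y+\e_2\xi_2,\\
\dot z&=xy-bz+\e_3\xi_3,
\end{aligned}
\end{equation}
where $p,b>0$, $r\ge0$, $\e_j\ge0$, and the $\xi_j=\dot W_j$ are independent standard Gaussian white noises.

Maritan and Banavar \cite{mb} reported noise-induced synchronization for the logistic map and the Lorenz system. Pikovsky \cite{pik} objected that the largest Lyapunov exponent $\lambda$ must first be shown to be negative, and Malescio \cite{mal} traced the effect to a bias in the noise. Lai and Zhou \cite{lz} then synchronized maps with unbiased noise. Toral, Mirasso, Hern\'andez-Garc\'{\i}a and Piro \cite{tor0,tor1} did so numerically for a map and for (\ref{lor}). With $p=10$, $b=8/3$, $r=28$ and noise in the $y$ equation only, they found $\lambda\approx-0.2$ at $\e_2=40$, and concluded that a large enough intensity gives synchronization. They asked for a criterion on the parameters and noise levels, and for the effect of a mismatch between the copies. Zhou and Kurths \cite{zk} attributed the phenomenon to contracting regions of phase space.

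For maps there are now proofs that noise can make $\lambda$ negative \cite{tor1,gmn}. For flows, Flandoli, Gess and Scheutzow \cite{fgs} proved synchronization by strong noise when the drift is contracting outside a bounded set. The Lorenz drift is not, and they left this system as an open problem. The subsequent rigorous work concerns noise in the $z$ equation, which at large intensity destabilizes the invariant $z$ axis \cite{czh,hs}. For that forcing Liu and Sun \cite{ls} found a transition in the opposite direction, from synchronization at weak noise to its absence at strong noise. We know of no earlier proof that additive white noise synchronizes the chaotic Lorenz system.

In this paper we give such a proof. Put
\[
\e=\e_1,\qquad \sigma=\sqrt{\e_2^2+\e_3^2},\qquad
\mu=\frac r\e+\frac{\sigma}{\sqrt\e}\quad(\e>0).
\]
For large $\e$, the trajectories synchronize exponentially if $\mu$ is small (Theorem~\ref{t1}). They do not synchronize if $1\ll\mu\ll\e^{1/3}$ (Theorem~\ref{t2}). Thus the condition $\e\ge C(1+r+\sigma^2)$ is sufficient, and neither the power of $r$ nor that of $\sigma$ can be lowered. For the forcing of \cite{tor0,tor1} we prove that synchronization fails at all large intensities (Theorem~\ref{t3}), so the effect observed there is confined to a bounded range of noise levels.

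Several ideas are borrowed. The contraction of $(y,z)$ for a given signal $x$ is that of Pecora and Carroll \cite{pc}. Stabilization by random rotation goes back to \cite{acw}, and our changes of variables are instances of the perturbed test function method \cite{kus}. Lemma~\ref{l3} is a version of the Fisher information formula of Bedrossian, Blumenthal and Punshon-Smith \cite{bbps}, who also introduced the strategy of contradicting it by means of shear. Our version applies to pairs of trajectories as well, and needs no hypoellipticity. Shear-induced chaos is known for other nearly integrable systems \cite{bg,bax,kps}, where anisotropic rescalings of the tangent vector are also used. The pendulum limit of the Lorenz equations is classical \cite{rob}.

\section{Results}

Write $U=(x,y,z)$, and let $F$ be the drift and $\mathcal L$ the generator of (\ref{lor}). We say that the noise \emph{synchronizes} the system if, for Lebesgue almost every pair of initial conditions, the two solutions driven by the same noise satisfy $|U(t)-U_*(t)|\to0$ in probability. The largest Lyapunov exponent $\lambda$ is the smallest constant such that
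\[
\limsup_{t\to\infty}\frac1t\log\Big\|\frac{\partial U(t)}{\partial U(0)}\Big\|\le\lambda
\]
almost surely, for almost every $U(0)$. We put $m=\min(1,b)$, $M=\max(1,b)$ and $\gamma=\min(1,b,p/2)$.

\subsection*{Noise in the $x$ equation}

The first case is that in which the first noise dominates.

\begin{theorem}\label{t1}
There is $C=C(p,b)$ such that, if $\e\ge C$ and $\mu\le1/C$, then $\lambda\le-\gamma/2$ and, for every pair of initial conditions,
\[
\limsup_{t\to\infty}\frac1t\log|U(t)-U_*(t)|\le-\frac\gamma2\qquad\text{almost surely.}
\]
For $p=10$, $b=8/3$ and $\sigma=0$, both conclusions hold with $1/20$ in place of $\gamma/2$ whenever $\e\ge400\max(r,20)$.
\end{theorem}

The proof allows arbitrary constant correlations between the $\xi_j$, so they may also be a single signal. Let $w=y+i(z-r)$ and $Dw=\re w+ib\im w$. The last two equations of (\ref{lor}) become
\begin{equation}\label{w}
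\dot w=ixw-Dw-ibr+\e_2\xi_2+i\e_3\xi_3 .
\end{equation}
The differences $a=x-x_*$ and $v=w-w_*$ obey, exactly,
\begin{equation}\label{dif}
\dot a=p(\re v-a),\qquad \dot v=ixv-Dv+iaw_* .
\end{equation}
The linearized system is (\ref{dif}) with $w_*=w$. A large $x$ rotates $w$ and $v$ rapidly, which tends to average out the terms $ibr$ and $p\re v$. The difficulty is that the rotation stops whenever $x$ passes through zero.

\paragraph{Averages.}
Call a smooth function \emph{admissible} if it and its derivatives grow at most polynomially. For $V=1+x^2+y^2+(z-r-p)^2$ we have
\[
\tfrac12F\cdot\nabla V=-px^2-y^2-bz(z-r-p).
\]
Hence $\mathcal LV^k\le C_k-c_kV^k$ for every $k\geq1$, with positive constants that are locally uniform in all parameters. Solutions are therefore global, and $\E\sup_{t\le s\le t+1}V^k(U(s))$ is bounded in $t$. By the Borel--Cantelli lemma and the strong law for martingales, It\^o's formula gives $T^{-1}\int_0^T\mathcal L\phi\,dt\to0$ almost surely for each admissible $\phi$. Thus the average $\av f=\limsup_{T}T^{-1}\int_0^Tf\,dt$ satisfies
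\begin{equation}\label{bal}
\av{f+\mathcal L\phi}=\av f .
\end{equation}
Taking $\phi$ proportional to $V^k$ shows that polynomials have finite averages.

Put $\|f\|=\av{|f|^2}^{1/2}$ and $\rho=\|w\|$. The next two lemmas use only (\ref{bal}), subadditivity and the Cauchy--Schwarz inequality. They therefore also hold when $\av\cdot$ is the mean under a probability measure with finite moments that satisfies (\ref{bal}).

\begin{lemma}\label{l1}
We have $\rho\le r\sqrt M+\sigma/\sqrt{2m}$ and $\|x-y\|\le\e/\sqrt{2p}+\rho$. If $\e>0$ and $\theta^2\ge2\pi p\|x-y\|/\e^2$, then
\begin{equation}\label{den}
\av{h(x)}\le\frac{\theta^2}{2\pi}\int_\R h\qquad\text{for every admissible integrable }h\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q^2=\av{y^2+b(z-r)^2}$. Applying (\ref{bal}) to $|w|^2/2$ gives $q^2\le r\sqrt b\,q+\sigma^2/2$. The first bound follows from $\rho\le q/\sqrt m$ and $b/m=M$. Applying (\ref{bal}) to $x^2/2p$ gives $\|x-y\|^2\le\e^2/2p+\rho\|x-y\|$, and hence the second bound. Finally, take $\phi(x)$ with $\phi''=h$ and $|\phi'|\le\frac12\int h$. Then $\frac12\e^2\av h=p\av{(x-y)\phi'}\le\frac12p\|x-y\|\int h$.
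\end{proof}

The passages of $x$ through zero are handled by the function
\begin{equation}\label{g}
g(x)=\int_0^\infty e^{ixs-\e^2s^3/6}\,ds,\qquad\text{which solves}\qquad\frac{\e^2}2g''+ixg=-1 .
\end{equation}
Integration by parts gives $xg'=-\int_0^\infty e^{ixs}\,\partial_s(se^{-\e^2s^3/6})\,ds$. Plancherel's theorem then yields
\[
\e^2\!\int|g'|^2dx=2\pi,\qquad \int|g|^2dx=\int|xg'|^2dx=2\pi\,3^{1/3}\,\Gamma(\tfrac43)\,\e^{-2/3}.
\]
Also $|g|\le6^{1/3}\Gamma(\frac43)\e^{-2/3}$ and $|g'|\le\frac136^{2/3}\Gamma(\frac23)\e^{-4/3}$. Put $\beta=\frac87\e^{-1/3}$. Whenever (\ref{den}) holds with some $\theta>0$, we obtain
\begin{equation}\label{gb}
\|\e g'\|\le\theta,\qquad \|g\|,\ \|xg'\|\le\beta\theta,\qquad |g|\le\tfrac53\e^{-2/3},\qquad|g'|\le\tfrac32\e^{-4/3}.
\end{equation}

\begin{lemma}\label{l2}
If (\ref{den}) holds, then
\[
\big(1-\tfrac32pMr\e^{-4/3}\big)\rho\le\frac{br\theta+\sigma}{\sqrt{2m}}+M(1+b+p)\,r\beta\theta .
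\]
\end{lemma}

\begin{proof}
Let $\tilde w=w-ibr\,\overline{g(x)}$. By (\ref{g}), the constant term of (\ref{w}) cancels:
\[
d\tilde w=\big[ix\tilde w-Dw-ibrp(y-x)\bar g'\big]dt-ibr\e\bar g'\,dW_1+\e_2dW_2+i\e_3dW_3 .
\]
Consequently
\[
\tfrac12\mathcal L|\tilde w|^2\le-m|\tilde w|^2+br|\tilde w|\big(M|g|+p|y-x||g'|\big)+\tfrac12\big(br\e|g'|+\sigma\big)^2 .
\]
Averaging, using (\ref{gb}) and solving the quadratic inequality, we find
\[
\|\tilde w\|\le Mr\big[(M+p)\beta\theta+\tfrac32p\e^{-4/3}\rho\big]+\frac{br\theta+\sigma}{\sqrt{2m}} .
\]
It remains to use $\rho\le\|\tilde w\|+br\beta\theta$, $b=Mm$ and $M+m=1+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
In this proof $\theta$ and $\rho$ denote deterministic bounds, supplied by the lemmas, that hold for both trajectories. Let $\eta=a+p\re(g(x)v)$. By (\ref{g}), the term $p\re v$ of (\ref{dif}) cancels:
\[
d\eta=\Big[-pa+p\re\big(p(y-x)g'v-gDv+iagw_*\big)\Big]dt+p\e\re(g'v)\,dW_1 .
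\]
Substitute $a=\eta-p\re(gv)$. The drift then differs from $-p\eta$ by at most $p|g||w_*||\eta|+pG|v|$, where
\[
G=(p+M)|g|+p|y-x||g'|+p|g|^2|w_*| .
\]
By (\ref{gb}), $\av G\le\theta\,[(2p+M)\beta+3p\rho/\e]$. From (\ref{dif}) we also have
\[
\tfrac12\tfrac d{dt}|v|^2\le-m|v|^2+|w_*||\eta||v|+p|g||w_*||v|^2 .
\]

For $K>0$ let $N^2=K^2\eta^2+|v|^2$. Since $g$ is bounded, $N$ is equivalent to $|(a,v)|$, which never vanishes if it is nonzero initially. Apply It\^o's formula, together with $2K|\eta||v|\le N^2$ and
\[
|w_*||\eta||v|\le\frac p2K^2\eta^2+\frac{|w_*|^2|v|^2}{2pK^2}.
\]
The drift of $\log N$ is then at most
\[
-\gamma+\frac{|w_*|^2}{2pK^2}+\frac{p^2K^2\e^2|g'|^2}2+p|g||w_*|+\frac{pKG}2 .
\]
The martingale part has the bounded integrand $K^2\eta\,p\e\re(g'v)/N^2$, so it is $o(t)$ almost surely. Writing $K=k/\theta$, we obtain for every $k>0$
\begin{equation}\label{crit}
\limsup_{t\to\infty}\frac{\log N}t\le-\gamma+\frac{(\rho\theta)^2}{2pk^2}+\frac{p^2k^2}2+p\beta\rho\theta+\frac{pk}2\Big[(2p+M)\beta+\frac{3p\rho}\e\Big].
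\end{equation}
Applied with $w_*=w$ to three independent tangent vectors, the same estimate bounds $\lambda$.

Suppose that $\mu\le1$ and $\e$ is large. Lemma~\ref{l1} allows $\theta=C_1/\sqrt\e$, and Lemma~\ref{l2} then allows $\rho=C_2\mu\sqrt\e$, with $C_1,C_2$ depending only on $p,b$. Fix $k$ by $p^2k^2/2=\gamma/4$. The other positive terms in (\ref{crit}) tend to zero as $\mu\to0$ and $\e\to\infty$. This proves the first assertion.

Now let $p=10$, $b=8/3$, $\sigma=0$, $\e\ge8000$ and $r\le\e/400$. Lemma~\ref{l1} gives $\|x-y\|\le0.228\,\e$, so we may take $\theta=3.8/\sqrt\e$. We have $\beta\le2/35$, and Lemma~\ref{l2} gives $0.995\|w\|\le3.97\,r\theta$. We may therefore take $\rho=\e\theta/100$, so that $\rho\theta=0.1444$ and $\rho/\e\le4.25\times10^{-4}$. With $k=0.06$, the right side of (\ref{crit}) is at most
\[
-1+0.290+0.180+0.083+0.393<-\tfrac1{20}.\qedhere
\]
\end{proof}

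This synchronization is structurally stable in the following sense.

\begin{corollary}
Let $U$ satisfy the hypotheses of Theorem~\ref{t1}. Let $U_*$ be driven by the same noises, with parameters $p,b,r,\e_j$ changed by at most $\delta$. Then
\[
\limsup_{T\to\infty}\frac1T\int_0^T\E|U-U_*|^2dt\longrightarrow0\qquad\text{as }\delta\to0 .
\]
\end{corollary}

\begin{proof}
Otherwise, time averaging gives stationary laws of the pair, with mismatches tending to zero, under which the mean of $|U-U_*|^2$ stays bounded away from zero. Their moments are uniformly bounded, by the estimate on $\mathcal LV^k$. Solutions depend continuously on initial data and parameters, so a weak limit point is stationary for two identical copies. By Theorem~\ref{t1} it is concentrated on $U=U_*$, a contradiction.
\end{proof}

\subsection*{Sharpness of the threshold}

\begin{theorem}\label{t2}
There is $C=C(p,b)$ such that, if $C\le\mu\le\e^{1/3}/C$, then $\lambda>0$ and the noise does not synchronize the system.
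\end{theorem}

For $\sigma=0$, let $\e_c(r)$ be the smallest intensity above which the noise always synchronizes. Theorems~\ref{t1} and \ref{t2} give
\[
r/C\le\e_c(r)\le Cr\qquad\text{for all large }r .
\]

We first derive a necessary condition for synchronization. Let $\Delta$ solve $\dot\Delta=F'(U)\Delta$, and let $\mathcal G$ be the generator of $(U,\Delta/|\Delta|)$ on $\R^3\times S^2$. We identify functions on this space with functions of $(U,\Delta)$ that are positively homogeneous of degree zero in $\Delta$. The derivatives $\partial_1,\partial_2,\partial_3$ in $x,y,z$ are taken at fixed $\Delta$.

\begin{lemma}\label{l3}
Let $\Lambda\ge0$, and suppose that the noise synchronizes the system or that $\lambda\le\Lambda$. Then there is a probability measure on $\R^3\times S^2$, with all moments finite, whose mean satisfies
\begin{equation}\label{fi}
\av{\mathcal G\phi}=0,\qquad \e_j|\av{\partial_j\phi}|\le C_0\|\phi\|\quad(j=1,2,3)
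\end{equation}
for all real admissible $\phi$. Here $C_0^2=4(p+1+b)+14\Lambda$ does not depend on $r$ or on the $\e_j$.
\end{lemma}

\begin{proof}
In the first case let $\Delta=U_*-U$. In the second let $\Delta$ solve the linearized equation. In both cases $\zeta=(U,\Delta)$ is a diffusion in $\R^6$, with additive noise acting on $U$ only, whose drift $\mathcal F$ has divergence $-2(p+1+b)$. Start it from the density $f_0\propto\exp(-\sqrt{1+|\zeta|^2})$. We claim that
\begin{equation}\label{ent}
\int_0^T\E\big[\e_j\partial_j\phi-\tfrac12\phi^2\big]dt\le2(p+1+b)T+7\,\E\log(1+|\zeta(T)|)+C',
\end{equation}
with $C'$ an absolute constant.

Replace $\mathcal F$ by $\mathcal F_L=\psi(\zeta/L)\mathcal F$, where $0\le\psi\le1$ is smooth, compactly supported and equal to $1$ near the origin. By the Feynman--Kac formula the density at time $t$ is
\[
f_t(\zeta)=\E\Big[f_0(\hat\zeta_t)\exp\Big(-\int_0^t\operatorname{div}\mathcal F_L(\hat\zeta_s)\,ds\Big)\Big],
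\]
where $\hat\zeta$ starts at $\zeta$ and has drift $-\mathcal F_L$ and the same noise. This drift and its derivatives are bounded. Hence, on bounded time intervals, $f_t$ is smooth and comparable to $f_0$, and its derivatives are $O(f_0)$. We may therefore differentiate the entropy and integrate by parts:
\[
\frac d{dt}\Big(-\int f_t\log f_t\Big)=\sum_i\frac{\e_i^2}2\int\frac{(\partial_if_t)^2}{f_t}+\int f_t\operatorname{div}\mathcal F_L .
\]
The $j$th term of the sum is at least $\int(\e_j\partial_j\phi-\frac12\phi^2)f_t$, by integration by parts and completion of the square. Gibbs' inequality, with reference density proportional to $(1+|\zeta|)^{-7}$, bounds the entropy at time $T$ by $7\,\E\log(1+|\zeta(T)|)$ plus a constant.

Integrate in time and let $L\to\infty$. The truncated process equals the original one on $[0,T]$ with probability tending to one. Since $U\cdot F(U)\le C|U|^2$, the moments of $U$, and in the first case those of $U_*$, are bounded on $[0,T]$ uniformly in $L$. In the first case $|\operatorname{div}\mathcal F_L|\le C(1+|\zeta|)$. In the second case $|\operatorname{div}\mathcal F_L|\le C(1+|U|)$ and
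\begin{equation}\label{ui}
\log(1+|\Delta(T)|)\le\log(1+|\Delta(0)|)+C\int_0^T(1+|U|)\,dt .
\end{equation}
All terms are thus uniformly integrable, and (\ref{ent}) follows.

Next, $\limsup_TT^{-1}\E\log(1+|\zeta(T)|)\le\Lambda$. In the first case this holds because the moments are bounded in time. In the second it follows from $\lambda\le\Lambda$, since (\ref{ui}) shows that $T^{-1}\log(1+|\Delta(T)|)$ is bounded in $L^2$ for $T\ge1$.

Take a weak limit point of the time-averaged laws of $(U,\Delta/|\Delta|)$. By (\ref{ent}), $\av{\e_j\partial_j\phi-\frac12\phi^2}\le C_0^2/2$. Optimizing over multiples of $\phi$ gives the inequality in (\ref{fi}). In the second case $\av{\mathcal G\phi}=0$ is immediate from It\^o's formula. In the first case $\dot\Delta=F'(U+\Delta/2)\Delta$, because $F$ is quadratic. The drift of $\phi$ then differs from $\mathcal G\phi$ by at most $|\Delta|$ times a polynomial in $|U|$. By synchronization and the moment bounds, the expectation of this error tends to zero.
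\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
If the theorem is false, there is a sequence of systems with $\mu\to\infty$ and $\mu\e^{-1/3}\to0$, each having a measure that satisfies (\ref{fi}) with $\Lambda=0$. Below, constants do not depend on the member of the sequence.

Taking $\phi=\phi(x)$ in (\ref{fi}), with $\phi'=h$ and $|\phi|\le\frac12\int h$, gives (\ref{den}) with $\theta^2=\pi C_0/\e$. So $x/\e$ has a bounded density. Since $r\e^{-4/3}\to0$, Lemmas~\ref{l1} and \ref{l2} give
\[
\rho\le C\mu\sqrt\e=o(\e^{5/6}),\qquad \|x\|\le C\e .
\]

Introduce
\[
A=A_1+iA_2=\frac{w}{\mu\sqrt\e},\qquad\alpha=\sqrt\e\,a,\qquad n=\frac{(\alpha,\re v,\im v)}{|(\alpha,v)|},\qquad \tau=\frac r{\mu\e}\in[0,1].
\]
By (\ref{w}) and (\ref{dif}),
\[
\mathcal G=\tfrac12\e^2\partial_x^2+p(y-x)\partial_x+xR+\mathcal H,\qquad \mathcal H=\sqrt\e\,Q+\mu S+\mathcal H_0 .
\]
Here $R$ generates the rotation $(A,v)\mapsto e^{it}(A,v)$, $S$ generates the shear $v\mapsto v+it\alpha A$, and
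\[
Q=p\,(\re v)\,\partial_\alpha-b\tau\,\partial_{A_2}.
\]
The operator $\mathcal H_0$ contains the linear damping and the diffusion of $A$. Its coefficients are locally bounded along the sequence. Throughout, $\Psi$ denotes a fixed function of $(A,n)$ in $C_c^\infty(\mathbb C\times S^2)$.

\smallskip\noindent\emph{Step 1: two limiting laws.}
Put $\ell=\e^{2/3}$ and $s=x/\ell$. Fix a smooth even $\chi\ge0$, supported in $[-1,1]$, with integral $1$. Use (\ref{bal}) with $\phi''(x)=\chi(x/\ell)$ and $\phi'$ odd. The density bound implies $\av{|x|}\ge c\e$, so
\begin{equation}\label{low}
\av{\chi(s)}\ge\frac{p\ell}{\e^2}\big(\av{|x|}-\ell-\rho\big)\ge c\,\e^{-1/3}.
\end{equation}
Define the weighted mean $\av f_0=\av{\chi(s)f}/\av{\chi(s)}$. For admissible $f(A,n)$, apply (\ref{fi}) to $\ell f\int_{-\infty}^s\chi$. With (\ref{low}), this gives $|\av f_0|\le C\|f\|$.

Since $\|A\|\le C$, the laws of $(A,n)$ under $\av\cdot$ and $\av\cdot_0$ are both tight. Along a subsequence they converge to probability measures $\nu$ and $\nu_0$, and $\tau$ converges too. The last inequality passes to the limit for $f=\Psi$, so $\nu_0$ is absolutely continuous with respect to $\nu$.

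\smallskip\noindent\emph{Step 2: two estimates.}
For a fixed admissible $h\in L^2(\R)$, (\ref{den}) gives $\|h(s)\|\le C\e^{-1/6}$. Hence (\ref{fi}) yields
\begin{equation}\label{e1}
\ell\,|\av{h'(s)\Psi}|=\ell^2|\av{\partial_x(h(s)\Psi)}|\le C\e^{1/6}\sup|\Psi| .
\end{equation}
The identity $\av{\mathcal G(h(s)\Psi)}=0$ reads
\[
\ell\av{sh\,R\Psi}+\av{h\,\mathcal H\Psi}=-\frac{\e^2}{2\ell}\av{\partial_x(h'\Psi)}-p\av{(y/\ell-s)h'\Psi}.
\]
Use (\ref{fi}) on the first term on the right, and $\rho/\ell=o(\e^{1/6})$ on the second. For any fixed admissible $h$ with $h',sh'\in L^2$, we get
\begin{equation}\label{e2}
\big|\ell\av{sh\,R\Psi}+\av{h\,\mathcal H\Psi}\big|\le C\e^{1/6}\sup|\Psi| .
\end{equation}
The constants in (\ref{e1}) and (\ref{e2}) depend on $h$ but not on $\Psi$.

\smallskip\noindent\emph{Step 3: $\nu$ is concentrated on $\{n_1=0\}\cup\{A=0\}$.}
Take an odd $\chi_1\in C_c^\infty(-1,1)$ with $\chi_1'(0)=1$. The function $h=(1-\chi_1')/s$ is smooth and odd, and equals $1/s$ for $|s|\ge1$. Thus $h(x/\ell)=\ell\,\omega'(x)$, where $\omega=\log|x/\e|$ for $|x|\ge\ell$ and $|\omega|\le C+|\log|x/\e||$ everywhere. As $x/\e$ has bounded density and bounded second moment, $\|\omega\|\le C$. Since $\mathcal H\Psi=O(\sqrt\e)$, (\ref{fi}) gives
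\[
\av{h\,\mathcal H\Psi}=\ell\av{\partial_x(\omega\,\mathcal H\Psi)}=O(\e^{1/6}).
\]
Insert this in (\ref{e2}), write $sh=1-\chi_1'$, and apply (\ref{e1}) to $\chi_1$ and $R\Psi$. The result is
\begin{equation}\label{rot}
\av{R\Psi}=O(\e^{-1/2}).
\end{equation}
In particular, $\nu$ is rotation invariant.

Suppose that $R\Psi=0$. Both $(\re v)\partial_\alpha\Psi$ and $\partial_{A_2}\Psi$ then satisfy $f=-R^2f$, so (\ref{rot}) gives $\sqrt\e\av{Q\Psi}=O(1)$. From $0=\av{\mathcal G\Psi}=\av{\mathcal H\Psi}$ we get $\av{S\Psi}=O(1/\mu)$, and therefore $\int S\Psi\,d\nu=0$. Because $S$ commutes with $R$, averaging over rotations extends this identity to every $\Psi$.

So $\nu$ is invariant under the shear. If $n_1A\ne0$, the shear sends $n_1$ to zero, and the point is not recurrent. The claim follows from Poincar\'e's recurrence theorem.

\smallskip\noindent\emph{Step 4: $\nu_0$ gives no mass to these sets.}
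Take $h=\chi$ in (\ref{e2}). The function $s\chi$ has a compactly supported primitive, so (\ref{e1}) bounds the first term. Divide by $\sqrt\e\av{\chi(s)}\ge c\e^{1/6}$ and pass to the limit, using $\mu/\sqrt\e\to0$:
\begin{equation}\label{kick}
\Big|\int Q\Psi\,d\nu_0\Big|\le C\big(\sup|\Psi|+\sup|R\Psi|\big).
\end{equation}
Here $C$ is independent of $\Psi$, and $\tau$ now has its limiting value.

Let $\psi\in C_c^\infty(\mathbb C)$, and take $\Psi=\delta\tanh(n_1/\delta)\,n_2\psi(A)$ with $\delta\to0$. The right side of (\ref{kick}) is $O(\delta)$, while $Q\Psi$ converges boundedly to $p\,n_2^2\psi(A)\mathbf 1_{\{n_1=0\}}$. Hence $\nu_0(n_1=0,\ n_2\ne0)=0$. The set $\{n_1=n_2=0\}$ is $\nu$-null by rotation invariance, so it is $\nu_0$-null as well.

Next take $\Psi=\delta\psi(A/\delta)$ with $\partial_{A_2}\psi(0)=1$. In the same way, (\ref{kick}) gives $\tau\,\nu_0(A=0)=0$. If $\tau=0$, then $\sigma/(\mu\sqrt\e)\to1$. In that case (\ref{fi}) with $j=2$ or $3$ shows that $A_1$ or $A_2$ has a bounded density under $\nu$. So $\nu_0(A=0)=0$ in either case.

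Steps 3 and 4 contradict the absolute continuity of $\nu_0$ with respect to $\nu$.
\end{proof}

\subsection*{Noise in the $y$ equation}

The second case is the forcing used in \cite{tor0,tor1}.

\begin{theorem}\label{t3}
Fix $p,b,r$, and let $\e_1=\e_3=0$ and $\e_2=\sigma$. For all sufficiently large $\sigma$ the noise does not synchronize the system. Moreover, $\lambda\to+\infty$ as $\sigma\to\infty$.
\end{theorem}

\begin{proof}
If either assertion fails, (\ref{fi}) holds with a fixed $C_0$ along a sequence $\sigma\to\infty$. In the variables $X=x/\sqrt\sigma$, $Y=py/\sigma$, $Z=p(z-r)/\sigma$, the system is
\[
(\dot X,\dot Y,\dot Z)=\sqrt\sigma\,B-(pX,\ Y,\ bZ+pbr/\sigma)+(0,p\xi_2,0),\qquad B=(Y,-XZ,XY).
\]
Rescale the tangent vector in the same way, and let $n\in S^2$ be its direction.

Lemma~\ref{l1} gives $\rho\le C\sigma$. Applying (\ref{bal}) to $x^2$ and to $z$ gives $\av{x^2}=\av{xy}=b\av z\le C\sigma$. So the laws of $(X,Y,Z,n)$ have a weak limit point $\nu$. Dividing the first relation in (\ref{fi}) by $\sqrt\sigma$ shows that $\nu$ is invariant under the flow $\Phi_t$ of $B$, acting on $n$ through its derivative.

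The second relation gives $|\int\partial_Y\phi\,d\nu|\le C\sup|\phi|$ for $\phi\in C_c^\infty$. A translation by $t$ in $Y$ therefore changes $\nu$ by at most $C|t|$ in total variation. This has the following consequence.

\begin{quote}
$(*)$ A Borel set is $\nu$-null if, for each fixed $(X,Z,n)$, it contains only countably many values of $Y$.
\end{quote}
Indeed, almost every translate of such a set is $\nu$-null by Fubini's theorem, and we may let the translation tend to zero.

The flow $\Phi_t$ conserves $J=X^2/2-Z$ and $H=P^2=Y^2+Z^2$, where $P\geq0$. With $Y=-P\sin\vartheta$ and $Z=P\cos\vartheta$, it is the pendulum $\dot\vartheta=X$, $\dot X=-P\sin\vartheta$. Equilibria and separatrices lie in $\{Y=0\}\cup\{J=P\}$, which is $\nu$-null by $(*)$. The other orbits are periodic. Their period $\mathcal T(J,H)$ is analytic in each of two regions:
\begin{align*}
\mathcal T&=\frac4{\sqrt P}\,\mathbf K\Big(\frac12+\frac J{2P}\Big),&&|J|<P,\\
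\mathcal T&=\int_0^{2\pi}\!\frac{d\vartheta}{\sqrt{2(J+P\cos\vartheta)}}=\frac{2\pi}{\sqrt{2J}}\Big(1+\frac{3H}{16J^2}+\frac{105H^2}{1024J^4}+\cdots\Big),&&0<P<J,
\end{align*}
where $\mathbf K(u)=\int_0^{\pi/2}(1-u\sin^2t)^{-1/2}dt$.

Let $\kappa=\mathcal T_J/\mathcal T_H$, subscripts denoting partial derivatives. For fixed $J$, the two formulas give respectively
\[
\kappa\sim-\frac{2\mathbf K'(1/2)}{\mathbf K(1/2)}\sqrt H\quad(H\to\infty),\qquad
\kappa=-\frac{8J}3+\frac{5H}{12J}+O(H^2)\quad(H\to0).
\]
In each region, then, $\kappa$ is a nonconstant meromorphic function of $H$. Since $J$ does not involve $Y$, $(*)$ shows that $\mathcal T_H\ne0$ and $\kappa_H\ne0$ hold $\nu$-almost everywhere.

Differentiating the identity $\Phi_{k\mathcal T(u)}(u)=u$, for integer $k$, gives
\[
\Phi'_{k\mathcal T}(u)\,n=n-k\,d\mathcal T(n)\,B(u).
\]
If $d\mathcal T(n)\ne0$, the transported vector grows without bound, while the value of $d\mathcal T$ on it is conserved. The value of $d\mathcal T$ on its direction then tends to zero, so $(u,n)$ is not recurrent. By Poincar\'e's theorem,
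\[
f:=\frac{d\mathcal T(n)}{\mathcal T_H}=(Xn_1-n_3)\,\kappa+2(Yn_2+Zn_3)=0\qquad\nu\text{-a.e.}
\]
A smooth function of $Y$ has only countably many simple zeros. Applying $(*)$ twice, we find that $\nu$-almost everywhere
\begin{align*}
\partial_Yf&=2Y\kappa_H(Xn_1-n_3)+2n_2=0,\\
\partial_Y^2f&=(2\kappa_H+4Y^2\kappa_{HH})(Xn_1-n_3)=0 .
\end{align*}

On a periodic orbit, $\kappa_H$ and $\kappa_{HH}$ are constant, and $Y^2$ is a nonconstant analytic function of time. So, when $\kappa_H\neq0$, both $2\kappa_H+4Y^2\kappa_{HH}$ and $XZ=-\dot Y$ vanish only at isolated times. By invariance of $\nu$, both are nonzero almost everywhere. The equations $\partial_Y^2f=0$, $\partial_Yf=0$ and $f=0$ now give, in turn, $Xn_1=n_3$, $n_2=0$ and $n_3=0$. Hence $n_1=0$ too, contradicting $|n|=1$.
\end{proof}

\medskip
To summarize, strong unbiased noise can synchronize the chaotic Lorenz system, and whether it does depends on where it enters. When the noise in the $x$ equation dominates, synchronization is global, exponential and stable under a small mismatch. Inequality (\ref{crit}) is an explicit criterion of the kind asked for in \cite{tor0}, with the optimal dependence on $r$ and $\sigma$ up to constants. The strong-noise problem of \cite{fgs} has a positive answer for these forcings, which include nondegenerate ones, and a negative answer for noise in the $y$ equation alone.

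Several questions are not settled here. The factor $400$ in Theorem~\ref{t1} is certainly wasteful, and we do not know whether $\e_c(r)/r$ converges. Theorem~\ref{t2} does not cover the range $\mu>\e^{1/3}/C$, and the corollary gives no rate in the mismatch. Finally, synchronization at the particular value $\e_2=40$ still rests on the simulations of \cite{tor0,tor1}. Together with Theorem~\ref{t3}, those simulations point to a second transition, back to chaos, at a higher intensity that remains to be located.

\end{document}
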